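# Long-Time Dynamics of a Two-phase Tumor Growth Model in the Unstable Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an incompressible two-species model in which a growing tumor displaces a finite amount of normal tissue. We assume that the tumor cells are the more mobile ones, so that the interface between the species is Saffman–Taylor unstable. In dimensions $d\le3$, and for arbitrary compactly supported data, we determine the long-time behavior of every solution that satisfies the natural entropy inequalities. The normal tissue converges to a stationary profile, and none of it is carried to infinity. The tumor spreads as a ball, with the speed and the pressure profile of the one-species model. Such solutions exist globally and arise as limits of the compressible model with small diffusion.

## 1. Introduction

We describe the large-time behavior of the tumor growth model of Lorenzi, Lorz and Perthame [13], in the incompressible form studied by Kim and Tong [12].

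### 1.1. A two-species model of tumor growth

The densities $m$ of tumor cells and $n$ of normal cells, and the pressure $p$, satisfy in $\mathbb R^d\times(0,\infty)$

$$\partial_tm=\mu\operatorname{div}(m\nabla p)+mG(p),\qquad \partial_tn=\nu\operatorname{div}(n\nabla p),\tag{1.1}$$

$$m+n\le1,\qquad p\ge0,\qquad (1-m-n)p=0.\tag{1.2}$$

The constants $\mu,\nu>0$ are the mobilities. The growth rate $G$ vanishes at the homeostatic pressure $p_M>0$. We assume

$$G\in C^1[0,p_M],\qquad G(p_M)=0,\qquad -g_1\le G'\le-g_0<0,$$

and we extend $G$ to $\mathbb R$ with the same bounds on $G'$.

### 1.2. The unstable regime

Kim and Tong consider a tumor enclosed in a layer of normal tissue, which is in turn surrounded by vacuum. For $\mu<\nu$ and nearly concentric interfaces in the plane, they prove local well-posedness. They also point to the long-time behavior as a delicate question, since the layer becomes thin as the tumor grows.

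When $\mu>\nu$, their linearized equation for the inner interface is backward parabolic. Simulations of the compressible model indicate what happens instead [13, 2, 7]: the tumor fingers through the normal cells, these settle to a stationary profile, and the tumor moves on as a front. This picture is described in [7, §1.2]. We know of no published proof of it in any dimension.

We prove it for (1.1)–(1.2), with no assumption of symmetry, smallness, regularity or segregation. Some selection criterion is needed, because the concentric solution exists for all $\mu,\nu$ and pushes the whole normal tissue to infinity. We use the entropy inequalities left by a vanishing random motion of the cells. The precise statements are in Section 2.3.

### 1.3. Related works and our approach

The one-species model is treated in [19, 17], where the comparison principle is a basic tool. No such principle is available for (1.1). Segregated travelling waves were constructed in [13, 2]. Falcó, Crossley, Conte and Lorenzi [7] estimate their speed and study their stability by formal and asymptotic arguments.

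For the compressible system without growth, Elbar [5] constructs weak solutions with unequal mobilities in one dimension. Makida and Murakawa [16] treat equal mobilities and different drifts in all dimensions. Our existence proof adapts their antisymmetric pairing of two balance laws, which is related to the interaction identity of Golse and Perthame [10].

Where $m+n=1$, (1.1) is a Buckley–Leverett system with a source. Luckhaus and Plotnikov [14] studied entropy solutions and vanishing viscosity limits for such systems. The use of entropy solutions for unstable displacement goes back to Otto [18]. See [1, 15] for constructions of mixing zones from unstable interfaces.

Our starting point is that the entropies behave like densities transported with mobilities between $\nu$ and $\mu$. Pure normal tissue would thus have to move at two different speeds at once. We turn this into a conservation law for a density comparable to $n$, whose flux vanishes wherever the species are unmixed. Mixed tissue near the front is diluted by proliferation, so its total supply is limited.

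### 1.4. Difficulties arising from the vacuum

The flux just mentioned is proportional to $\nabla p$. We have no regularity for the outer free boundary, and $\nabla p$ can be large where holes or cracks in the tissue close. At time $t$, the natural bound for $\int|\nabla p|^2$ is the area $t^{d-1}$ of the front, while the normal tissue has bounded mass. This bound is borderline for $d=2$ and insufficient for $d=3$. Section 4 gives two estimates that exploit the finite mass of $n$ and the monotonicity of the saturated region.

## 2. Admissible Solutions and Their Long-Time Behavior

### 2.1. Problem reformulation

Unless stated otherwise, $\mu>\nu>0$. The data $m_0,n_0\ge0$ are measurable, vanish outside a ball $B_{R_0}$, and satisfy $m_0+n_0\le1$ and $\int m_0>0$. We write

$$\rho=m+n,\quad a=\mu m+\nu n,\quad q=p_M-p,\quad M=\int n_0,\quad \kappa=\frac1\nu-\frac1\mu,\quad \vartheta=\nu\kappa\in(0,1).$$

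Thus $g_0q\le G(p)\le g_1q$, and $a=\mu(1-\vartheta n)$ where $\rho=1$. Constants may depend on $d,\mu,\nu,G$ and the data.

**Definition 2.1.** A *weak solution* is a triple with $m,n\ge0$ and $0\le p\le p_M$ that satisfies (1.2) a.e. and (1.1) in distributions with initial data $(m_0,n_0)$, and such that $\rho\in L^\infty(0,T;L^1)$ and $p\in L^2(0,T;H^1)$ for all $T$.

We use the representatives of $m,n$ that are weakly continuous in time. Then $\int n(t)=M$. Since $\nabla p=0$ a.e. on $\{\rho<1\}$,

$$\partial_t\rho=\operatorname{div}(a\nabla p)+mG(p),\qquad \partial_t(\rho+\mu\kappa n)=\mu\Delta p+mG(p).\tag{2.1}$$

Let $S_t$ be the largest open set on which $\rho(t)=1$ a.e., and set

$$R_-(t)=\sup\{R\ge0:B_R\subset S_t\},\qquad R_+(t)=\inf\{R:\rho(t)=0\text{ a.e. outside }B_R\}.$$

### 2.2. Derivation of the entropy inequalities

For $k\in[0,1]$ define

$$\sigma_k=\frac{1-k}\nu+\frac k\mu,\qquad \ell_k=\frac{1-k}\nu n-\frac k\mu m-\kappa k(1-k),\qquad f_k=(1-k)n-km.$$

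A direct computation gives

$$\ell_k=\sigma_kf_k-\kappa k(1-k)(1-\rho),\qquad f_k=n-k+k(1-\rho).\tag{2.2}$$

In particular $\ell_k^+\le\sigma_k(1-k)n$, and $\ell_k=\sigma_k(n-k)$ where $\rho=1$. By (1.1),

$$\partial_t\ell_k=\sigma_k^{-1}\operatorname{div}(\ell_k\nabla p)-\frac k\mu mG(p).$$

So $\ell_k$ is transported with mobility $1/\sigma_k\in[\nu,\mu]$. We require $\ell_k^+$ to be a subsolution, which is Kruzhkov's condition in the saturated region. Following DiPerna [4], we allow a Young measure, which may record infinitely thin fingers.

**Definition 2.2.** Let $\Sigma=\{(\hat m,\hat n)\in[0,1]^2:\hat m+\hat n\le1\}$. A weak solution is *admissible* if there is a measurable family of probability measures $\pi_{x,t}$ on $\Sigma$, with barycenter $(m,n)$, such that for every $k\in(0,1)$

$$\partial_t\langle\ell_k^+\rangle-\operatorname{div}\big(\langle(\hat n-k)^+\rangle\nabla p\big)+\frac k\mu G(p)\langle\hat m\mathbf 1_{\{\ell_k>0\}}\rangle\le0\tag{2.3}$$

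in distributions on $\mathbb R^d\times[0,\infty)$, with initial value $\ell_k^+(m_0,n_0)$. Here $\langle\cdot\rangle$ denotes integration against $\pi_{x,t}$.

Ordinary entropy solutions correspond to Dirac masses.

### 2.3. Main results

Let

$$W(s)=\Big(2\mu\int_s^{p_M}G\Big)^{1/2},\qquad c_*=W(0).$$

The planar wave of the one-species model has speed $c_*$. Its pressure at depth $z\ge0$ is the solution of $\mu\Phi'=W(\Phi)$ with $\Phi(0)=0$. Thus $-\mu\Phi''=G(\Phi)$ and $\Phi(\infty)=p_M$.

**Theorem 2.1.** *Let $d\le3$ and $\mu>\nu$. Every admissible solution has the following properties.*

1. *The normal tissue is left behind. There is $n_\infty$ with $\int n_\infty=\int n_0$ such that, as $t\to\infty$,*
$$n(t)\rightharpoonup n_\infty\ \text{ weakly in }L^1(\mathbb R^d),\qquad m(t)\overset*\rightharpoonup1-n_\infty\ \text{ in }L^\infty(\mathbb R^d).$$

2. *The occupied region becomes round and spreads at the one-species speed:*
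$$\lim_{t\to\infty}\frac{R_-(t)}t=\lim_{t\to\infty}\frac{R_+(t)}t=c_*.$$

3. *The front takes the one-species profile in the mean:*
$$\lim_{T\to\infty}\frac1{T^d}\int_0^T\!\!\int\rho\,\Big|\mu\nabla p+W(p)\frac x{|x|}\Big|^2dx\,dt=0.$$

In part (3), $T^d$ is the order of the space-time volume of a front of unit thickness.

Admissible solutions exist for all data. Consider the compressible model of [13] with added diffusion:

$$\begin{aligned}\partial_tm&=\mu\operatorname{div}(m\nabla p)+\epsilon\Delta m+mG(p),\\ \partial_tn&=\nu\operatorname{div}(n\nabla p)+\epsilon\Delta n,\qquad p=p_M(m+n)^\gamma.\end{aligned}\tag{2.4}$$

**Theorem 2.2.** *Let $d\ge1$. For $\gamma\ge4$ and $0<\epsilon\le1$, (2.4) has a $\Sigma$-valued solution with data $(m_0,n_0)$ that belongs to $L^2(0,T;H^1)$ for all $T$.*

*If $\epsilon_j\to0$ and $\gamma_j\epsilon_j\to\infty$, any sequence of such solutions has a subsequence converging to an admissible solution. The densities converge weakly-$*$, and the pressures converge strongly in $L^2(0,T;H^1)$.*

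The geometry of [12] is destroyed in finite time. We call the tumor *encapsulated on $(0,T)$* if $\mathbb R^d\times(0,T)$ is the union of two open sets, with $m=0$ a.e. in the first and $\rho=1$ a.e. in the second.

**Proposition 2.3.** *Suppose $m_0+n_0\in\{0,1\}$ a.e. If the tumor of an admissible solution is encapsulated on $(0,T)$, then*

$$\int m(T)-\int m_0\le\frac\nu{\mu-\nu}\int n_0.$$

*In particular, $T$ is bounded in terms of the data.*

**Remark 2.1.** Suppose $m,n\in\{0,1\}$. The left side of (2.3) then equals $-\kappa k(1-k)\partial_tn$ if $\mu>\nu$, and $\kappa k(1-k)\partial_tm$ if $\mu\le\nu$. So (2.3) says that the less mobile species never recedes, which is the Saffman–Taylor condition. The concentric solution is therefore admissible exactly when $\mu\le\nu$. Hence Theorem 2.1(1) fails if either admissibility or the assumption $\mu>\nu$ is dropped.

**Remark 2.2.** We do not prove uniqueness, and $n_\infty$ may depend on the solution. The essential use of $d\le3$ is in Proposition 5.3.

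### 2.4. Scheme of the proof and organization of the paper

Section 3 shows that $S_t$ expands at a linear rate and that $\nabla p$ is exponentially small deep inside it. Normal cells can therefore escape only by moving at a linear rate. Section 4 proves the gradient estimates. Section 5 combines them with (2.3) to exclude such motion. Section 6 then treats the front as a perturbation of the one-species front. Theorem 2.2 is proved in Appendix A.

## 3. Pressure and the Saturated Region

In Sections 3 and 4, $(m,n,p)$ is any weak solution.

### 3.1. Preliminaries

Let $V_t=\{\phi\in H^1(\mathbb R^d):(1-\rho(t))\phi=0\}$.

**Lemma 3.1.** *For a.e. $t$, we have $p(t)\in V_t$ and*

$$\int a\nabla p\cdot\nabla\phi=\int mG(p)\phi\qquad\text{for all }\phi\in V_t.\tag{3.1}$$

*Moreover $\rho$ is nondecreasing in time, and hence so are $V_t$, $S_t$ and $R_\pm(t)$.*

*Proof.* The map $s\mapsto\rho(s)\in H^{-1}$ is differentiable at a.e. $t$. If $0\le\phi\in V_t$, then $s\mapsto\int\rho(s)\phi$ is maximal at $s=t$, so its derivative vanishes there. Applying this to $\phi^\pm$ gives (3.1).

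For $0\le\zeta\in C_c^\infty$, take $\phi=\zeta\min(p/\delta,1)$ and let $\delta\to0$. This yields $\int a\nabla p\cdot\nabla\zeta\le\int mG(p)\zeta$, that is, $\partial_t\rho\ge0$. ∎

As is classical for Hele-Shaw flows [6], we integrate the pressure in time. Set

$$U_{s,t}=\int_s^tp\,dt',\qquad r(x,t)=\min\{1,\operatorname{dist}(x,S_t^c)\}.$$

By (2.1),

$$\mu\Delta U_{s,t}=\rho(t)-\rho(s)+\mu\kappa\big(n(t)-n(s)\big)-\int_s^tmG(p)\,dt'.\tag{3.2}$$

In particular, $U_{s,t}\in C^1\cap W^{2,2}_{\rm loc}$.

**Lemma 3.2.**

1. *$U_{s,t}=0$ outside $S_t$. Also $p(x,t)=0$ for a.e. $(x,t)$ with $x\notin S_t$.*
2. *If $t-s\le1$, then $|\nabla U_{s,t}|\le C\sqrt{U_{s,t}}$ and $\sqrt{U_{s,t}}\le Cr(\cdot,t)$.*
3. *Let $t-s\le1/(2G(0))$ and $R\ge R_+(s)$. If $U_{s,t}<\varrho^2/(4d\mu)$ outside $B_R$, then $R_+(t)\le R+\varrho$. In particular, $R_+(t)\le R_+(s)+C_1\sqrt{t-s}$.*

*Proof.* Write $U=U_{s,t}$.

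(1) By monotonicity, $U=0$ a.e. on $\{\rho(t)<1\}$, so the open set $\{U>0\}$ lies in $S_t$. If $t$ is a Lebesgue point of $p(x,\cdot)$ and $p(x,t)>0$, then $U_{0,t}(x)>0$.

(2) We have $U\ge0$ and $|\Delta U|\le C$. Harnack's inequality and the interior gradient estimate give $|\nabla U(x)|\le C(U(x)/\varrho+\varrho)$ for all $\varrho>0$. Optimizing in $\varrho$ gives the first bound. Thus $\sqrt U$ is Lipschitz, bounded, and zero outside $S_t$, which gives the second.

(3) Outside $\overline B_R$, (3.2) and monotonicity give $\mu\Delta U\ge\rho(t)/2$. Suppose $U(x)>0$ with $|x|>R+\varrho$. Then $U-|\cdot-x|^2/(4d\mu)$ is subharmonic in $B_\varrho(x)\cap\{U>0\}$, positive at $x$, and negative on the boundary. This is impossible. So $U$, and therefore $\rho(t)$, vanishes outside $B_{R+\varrho}$. The last claim follows from $U\le p_M(t-s)$. ∎

By (3.1), for a.e. $t$ the function $q\ge0$ solves

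$$\operatorname{div}(a\nabla q)=mG(p)\quad\text{in }S_t,\qquad g_0(1-n)q\le mG(p)\le g_1q.\tag{3.3}$$

It is therefore continuous in $S_t$ and obeys Harnack's inequality on balls of bounded radius [9, Chapter 8].

**Lemma 3.3.** *There is $\beta>0$ such that, for a.e. $t$, if $B_L(x_0)\subset S_t$ and $L\ge3$, then*

$$\sup_{B_1(x_0)}q+\|\nabla q\|_{L^2(B_1(x_0))}\le Ce^{-\beta L}.$$

*Proof.* On every cube $Q$ of volume $2M+1$ we have $\int_Q(1-n)\ge|Q|/2$. Poincaré's inequality on these cubes gives

$$\|\phi\|_{H^1}^2\le C\int|\nabla\phi|^2+(1-n)\phi^2\qquad(\phi\in H^1).$$

Let $\zeta=(e^{-2\beta|x-x_0|}-e^{-2\beta L})^+$. Testing (3.3) with $q\zeta^2$ yields

$$\int a|\nabla(q\zeta)|^2+g_0(1-n)(q\zeta)^2\le\int aq^2|\nabla\zeta|^2\le C\beta^2\int(q\zeta)^2+CL^de^{-4\beta L}.$$

For small $\beta$ the first term on the right is absorbed. This bounds $\|q\|_{H^1(B_1(x_0))}$, and Harnack's inequality bounds the supremum. ∎

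### 3.2. Linear spreading

**Proposition 3.4.** *We have $R_+(t)\le C(1+t)$. There are $c_0,\beta'>0$ such that $R_-(t)\ge c_0t$ for large $t$, and*

$$\sup_{B_{c_0t/2}}q(t)+\|\nabla p(t)\|_{L^2(B_{c_0t/2})}\le Ce^{-\beta't}\quad\text{for a.e. large }t.\tag{3.4}$$

*Proof.* The upper bound follows from Lemma 3.2(3). For the lower bound, (3.2) gives $\Delta U_{s,t}\le1/\nu$. Hence

$$U_{s,t}(x)\ge\frac1{|B_\varrho|}\int_{B_\varrho(x)}U_{s,t}-C\varrho^2.\tag{3.5}$$

By monotonicity, $\int_{B_{R_0}}m(t)\ge\int\rho(0)-M=\int m_0$. Test (3.2) with a cutoff between $B_{R_0}$ and $B_{R_0+1}$, and use $mG(p)\ge g_0(p_Mm-p)$. This gives

$$g_0p_M\,t\int m_0\le C+C\int_{B_{R_0+1}}U_{0,t}.$$

By (3.5), $U_{0,t}$ eventually becomes positive on any given ball. So $R_-(t)\to\infty$.

Fix $L$ so that the bound in Lemma 3.3 is at most $p_M/2$. If $B_R\subset S_t$ with $R\ge2L$, then $U_{t,t+\tau}\ge\tau p_M/2$ on $B_{R-L}$. Apply (3.5) with $\varrho=L+3$. For a large $\tau$ independent of $R$ and $t$, it gives $U_{t,t+\tau}>0$ on $B_{R+1}$. Iterating proves the lower bound, and (3.4) follows from Lemma 3.3. ∎

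## 4. Gradient Estimates for $p$ on the Normal Tissue

### 4.1. Estimates where the pressure is nearly homeostatic

The next bound is linear in $n$, although $a$ is only measurable.

**Lemma 4.1.** *There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$ and a.e. $t$,*

$$\int_{\{q<\delta\}}n|\nabla p|\le C\delta\int_{S_t}\frac{np}r.$$

*Proof.* Let $x_0\in S_t$ with $q(x_0)<\delta$, and put $\varrho=r(x_0,t)/4$. All balls below are centered at $x_0$. By Harnack's inequality, $q\le C\delta\le p_M/2$ on $B_{2\varrho}$.

For $\varrho\le s<s'\le2\varrho$, let $h$ solve $\mu\Delta h=mG(p)$ in $B_{s'}$ with $h=q$ on the boundary. Then $|h|\le C\delta$, and $|\nabla h|\le C\delta/(s'-s)$ on $B_s$. By (3.3), $\Delta(q-h)=\vartheta\operatorname{div}(n\nabla q)$, so

$$\|\nabla(q-h)\|_{L^2(B_{s'})}\le\vartheta\|n\nabla q\|_{L^2(B_{s'})}.$$

Therefore $F(s)=\|\sqrt n\,\nabla q\|_{L^2(B_s)}$ satisfies

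$$F(s)\le\vartheta F(s')+\frac{C\delta}{s'-s}\Big(\int_{B_{2\varrho}}n\Big)^{1/2}.$$

Iterate along $s_i=(2-\lambda^i)\varrho$, with $\vartheta<\lambda<1$, as in [8, Chapter V]. By Cauchy–Schwarz,

$$\int_{B_\varrho}n|\nabla p|\le\frac{C\delta}\varrho\int_{B_{2\varrho}}n\le C\delta\int_{B_{2\varrho}}\frac{np}r.$$

By Vitali's lemma, $S_t\cap\{q<\delta\}$ is covered by such balls whose fifths are disjoint. Their doubles have bounded overlap, since $r$ is 1-Lipschitz. Summing and using Lemma 3.2(1) completes the proof. ∎

### 4.2. Oscillation in time

Let $T\ge1$ and $\tau\le1$ with $T/\tau\in\mathbb N$. Divide $(T,2T)$ into intervals of length $\tau$, and let $\mathsf A$ average a function in time over each of them. This is an orthogonal projection in $L^2(\mathbb R^d\times(T,2T))$, whose norm we denote by $\|\cdot\|_T$. Lemma 3.2(2) gives

$$|\mathsf A\nabla p|\le C\tau^{-1/2}.\tag{4.1}$$

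**Lemma 4.2.** *We have*

$$\|\nabla p-\mathsf A\nabla p\|_T\le C\big(\tau^{1/2}T^{d/2}+\|n\,\mathsf A\nabla p\|_T+\|nG(p)\|_T\big).$$

*Proof.* Let $\tilde p(t)$ minimize

$$\int\Big(\frac\mu2|\nabla\phi|^2-\int_0^\phi G\Big)dx$$

over $V_t$, and let $e(t)$ be the minimum. This is the pressure that a pure tumor would generate in the same region. The function $e$ is nonincreasing, and $-C(1+t)^d\le e(t)\le0$.

For $s\le t$ we have $\tilde p(s)\in V_t$, so convexity gives

$$\frac\mu2\|\nabla\tilde p(s)-\nabla\tilde p(t)\|_2^2\le e(s)-e(t).$$

Summing over the time intervals, $\|\nabla\tilde p-\mathsf A\nabla\tilde p\|_T^2\le C\tau T^d$.

Next, use $\phi=p-\tilde p$ in (3.1) and in the Euler–Lagrange equation of $\tilde p$. Subtracting,

$$\mu\|\nabla\phi\|_2^2+g_0\|\phi\|_2^2\le\mu\vartheta\|n\nabla p\|_2\|\nabla\phi\|_2+\|nG(p)\|_2\|\phi\|_2.$$

Hence $\|\nabla\phi\|_2\le\vartheta\|n\nabla p\|_2+C\|nG(p)\|_2$. Let $X=\|\nabla p-\mathsf A\nabla p\|_T$. Since $I-\mathsf A$ is a contraction and $n\le1$,

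$$X\le C\tau^{1/2}T^{d/2}+\|\nabla\phi\|_T\le C\tau^{1/2}T^{d/2}+\vartheta X+\vartheta\|n\,\mathsf A\nabla p\|_T+C\|nG(p)\|_T.$$

The lemma follows because $\vartheta<1$. ∎

## 5. Arrest of the Normal Tissue

From now on the solution is admissible.

### 5.1. Consequences of the entropy inequalities

By (2.3), there are measures $\mathfrak d_k$ on $\mathbb R^d\times[0,\infty)$ with

$$\partial_t\langle\ell_k^+\rangle-\operatorname{div}\big(\langle(\hat n-k)^+\rangle\nabla p\big)=-\mathfrak d_k,\qquad \mathfrak d_k\ge\frac k\mu G(p)\langle\hat m\mathbf 1_{\{\ell_k>0\}}\rangle.$$

All terms vanish for $|x|>C(1+t)$. Testing with functions of $t$ bounds the total mass:

$$\|\mathfrak d_k\|\le\int\ell_k^+(m_0,n_0)\le\sigma_k(1-k)M.\tag{5.1}$$

*Proof of Proposition 2.3.* Fix $t<T$. At a.e. $x$ with $\rho(x,t)<1$, monotonicity and encapsulation give $\rho(x,0)=0$ and $m(x,s)=p(x,s)=0$ for a.e. $s<t$. Since $\Delta U_{0,t}=0$ a.e. on $\{U_{0,t}=0\}$, (3.2) yields $\rho(x,t)=0$. Thus $\rho\in\{0,1\}$.

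In the open set where $m=0$, the barycenter $(m,n)$ is a vertex of $\Sigma$, so $\pi$ is a Dirac mass. There

$$\mathfrak d_k=(1-k)\Big(\frac1\nu-\sigma_k\Big)\partial_tn=\kappa k(1-k)\,\partial_t\rho.$$

The measure $\partial_t\rho$ vanishes on the other open set. So (5.1) gives $\int\rho(T)-\int\rho(0)\le\sigma_kM/(\kappa k)$. Let $k\to1$. The bound on $T$ follows from Proposition 3.4. ∎

Now define

$$Z=\frac n\nu-2\langle\ell_{1/2}^+\rangle,\qquad Y=n-2\langle(\hat n-\tfrac12)^+\rangle=\langle\min(\hat n,1-\hat n)\rangle.$$

Then

$$\partial_tZ=\operatorname{div}(Y\nabla p)+2\mathfrak d_{1/2},\qquad \frac\kappa2n\le Z\le\frac n\nu,\qquad 0\le Y\le n.\tag{5.2}$$

This is the conservation law announced in Section 1.3. By mollification, it may be tested with Lipschitz functions.

**Lemma 5.1.** *For $T\ge2$,*

$$\int_0^\infty\!\!\int_{\{\rho=1\}}Y^2G(p)<\infty,\qquad \int_0^T\!\!\int_{\{\rho=1\}}YG(p)\le C\log T.$$

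*Proof.* Where $\rho=1$, the measure $\pi$ is carried by $\{\hat m+\hat n=1\}$. So (5.1) gives

$$\int_0^\infty\!\!\int_{\{\rho=1\}}G(p)\langle\hat m\mathbf 1_{\{\hat n>k\}}\rangle\le\frac Ck.$$

For the first bound, integrate against $k\,dk$ and use $Y^2\le2\langle\hat m\hat n^2\rangle$. For the second, use

$$Y\le2\langle\hat m\hat n\rangle\le2k_0+2\int_{k_0}^1\langle\hat m\mathbf 1_{\{\hat n>k\}}\rangle\,dk$$

with $k_0=T^{-d-1}$, and recall that $R_+(T)\le CT$. ∎

### 5.2. Estimates for the flux

For $T=2^i$ with $i\in\mathbb N$, let $\mathcal Y_T=\int_T^{2T}\!\int Y|\nabla p|$, which is finite.

**Lemma 5.2.** *We have $\displaystyle\int_T^{2T}\!\!\int_{S_t}\frac{np}r\le C(T+\mathcal Y_T)$.*

*Proof.* On a time interval $(j,j+1)$, test (5.2) with

$$\psi=\sqrt{U_{j,t}+\eta}-\sqrt\eta,\qquad\eta>0.$$

By Lemma 3.2(2), $0\le\psi\le C$ and $|\nabla\psi|\le C$ uniformly in $\eta$. Since $\mathfrak d_{1/2}\ge0$,

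$$\int_j^{j+1}\!\!\int\frac{Zp}{2\sqrt{U_{j,t}+\eta}}\le CM+C\int_j^{j+1}\!\!\int Y|\nabla p|.$$

Use $U_{j,t}\le Cr^2$ and $Z\ge\kappa n/2$, let $\eta\to0$, and sum over $j$. ∎

**Proposition 5.3.** *If $d\le3$, then $\int_0^T\!\int Y|\nabla p|=o(T)$ as $T\to\infty$.*

*Proof.* It suffices to show $\mathcal Y_T=o(T)$ for dyadic $T$. Fix $\delta\le\delta_0$. By Lemmas 4.1 and 5.2, the set $\{q<\delta\}$ contributes at most $C_2\delta(T+\mathcal Y_T)$, with $C_2$ independent of $\delta$.

It remains to consider $H=\{q\ge\delta,\ \rho=1\}$, where $G(p)\ge g_0\delta$. Take $\tau=1/T$ in Section 4.2. Then $|\mathsf A\nabla p|\le C\sqrt T$ and $\|n\|_T\le\sqrt{MT}$. Lemma 4.2 gives

$$\|\nabla p-\mathsf A\nabla p\|_T\le C\big(T^{(d-1)/2}+T\big)\le CT.$$

By Lemma 5.1,

$$\int_T^{2T}\!\!\int_HY|\nabla p|\le C\sqrt T\int_T^{2T}\!\!\int_HY+CT\,\|Y\mathbf 1_H\|_T=O(\sqrt T\log T)+o(T).$$

Thus $\limsup\mathcal Y_T/T\le C_2\delta/(1-C_2\delta)$ for all small $\delta$. ∎

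### 5.3. Proof of Theorem 2.1(1)

**Step 1 (No motion at a linear rate).** Fix $\lambda>0$, and test (5.2) with $\psi_T=\min\{1,|x|/(\lambda T)\}$. Using the weak continuity of $n$, we obtain

$$\frac\kappa2\int n(T)\psi_T\le\frac1\nu\int n_0\psi_T+2\int\psi_T\,d\mathfrak d_{1/2}+\frac1{\lambda T}\int_0^T\!\!\int Y|\nabla p|.$$

The first two terms on the right tend to zero by dominated convergence, and the third by Proposition 5.3. Hence

$$\lim_{t\to\infty}\int_{|x|>\lambda t}n(t)=0\qquad\text{for every }\lambda>0.\tag{5.3}$$

**Step 2 (Convergence).** Let $T$ be large and $\phi\in C_c^1(B_{c_0T/2})$. By (1.1) and (3.4),

$$\Big|\int\big(n(t)-n(T)\big)\phi\Big|\le C\|\nabla\phi\|_\infty e^{-\beta'T}\qquad(t\ge T).$$

So $n(t)$ has a weak-$*$ limit $n_\infty$, with $\int n_\infty\le M$.

Choose $0\le\phi\le1$ equal to $1$ on $B_{c_0T/4}$, with $|\nabla\phi|\le1$. By (5.3), $\int n_\infty\ge M-o(1)$ as $T\to\infty$. Thus no mass is lost, and the convergence is weak in $L^1$. Finally, $m=1-n$ on $B_{c_0t}$. ∎

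## 6. Asymptotics of the Front

By (3.4) and (5.3), outside a null set of times,

$$\int nG(p)\,dx\to0\qquad\text{as }t\to\infty.\tag{6.1}$$

### 6.1. Barriers for the pressure

Fix $\eta\in(0,1)$. Let $\chi$ be a smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $L\ge1$ put

$$\Phi_L(z)=p_M-\chi(z-L)\big(p_M-\Phi(z)\big).$$

Define $p_R^\pm=(1\pm\eta)\Phi_L(R-|x|)$ in $B_R$, and $p_R^\pm=0$ outside. We have $\|\Phi_L-\Phi\|_{C^2}\to0$ as $L\to\infty$, and

$$\pm\big[(1\pm\eta)G(\Phi)-G((1\pm\eta)\Phi)\big]\ge g_0\eta p_M.$$

We can therefore fix $L$ such that, for all large $R$,

$$\pm\big(-\mu\Delta p_R^\pm-G(p_R^\pm)\big)\ge0\quad\text{in }B_R.\tag{6.2}$$

**Lemma 6.1.** *As $t\to\infty$ outside a null set,*

$$\sup_{R\ge R_+(t)}\|(p(t)-p_R^+)^+\|_2\to0,\qquad \sup_{c_0t/2\le R\le R_-(t)}\|(p_R^--p(t))^+\|_2\to0.$$

*Proof.* Either positive part $\phi$ belongs to $V_t\cap H_0^1(B_R)$. Testing (3.1) and (6.2) with it gives

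$$\nu\|\nabla\phi\|_2^2+g_0\|\phi\|_2^2\le C\|n\nabla p_R^\pm\|_2\|\nabla\phi\|_2+\|nG(p)\|_2\|\phi\|_2.$$

The gradient $\nabla p_R^\pm$ is bounded and vanishes in $B_{R-L-1}$. Now use (5.3) and (6.1). ∎

### 6.2. Proof of Theorem 2.1(2)

**Step 1 (Setup).** Fix $\varepsilon\in(0,c_*/4)$, and take $\eta<\varepsilon/c_*$. For small $\tau$ set

$$\lambda=\tau^{1/4},\qquad\omega=2\tau G(0),\qquad s_\pm=(c_*\pm\varepsilon)\tau.$$

Let $b_\pm\in C^1(\mathbb R)$ vanish on $[s_\pm,\infty)$ and satisfy $\mu b_\pm''=\mathbf 1_{\{z>0\}}\mp\omega$ for $z<s_\pm$. As $\tau\to0$,

$$\mu b_\pm(-\lambda)=(c_*\pm\varepsilon+o(1))\tau\lambda.$$

Since $\mu\Phi'(0)=c_*$, we can fix $\tau$ so small that $\omega<1$, $\lambda+C_1\sqrt\tau\le1$, and

$$b_+(-\lambda)>(1+\eta)\tau\Phi(\lambda+C_1\sqrt\tau),\qquad b_-(-\lambda)<(1-\eta)\tau\Phi(\lambda).\tag{6.3}$$

As $b_+$ is concave on $[-\lambda,0]$, it is nonnegative on $[-\lambda,\infty)$.

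Below, $o(1)$ refers to $t\to\infty$. Let $U=U_{t,t+\tau}$, and let $R$ be $R_+(t)$ or $R_-(t)$. To absorb the terms with $n$ in (3.2), set

$$N=\kappa(1-\Delta)^{-1}\big[(n(t)+n(t+\tau))\mathbf 1_{\{|x|>R-1\}}\big].$$

The kernel of $(1-\Delta)^{-1}$ is positive and square integrable, so (5.3) gives $0\le N\le o(1)$. In $\{|x|>R-1\}$, (3.2) yields

$$\begin{aligned}\mu\Delta(U-N)&\ge\rho(t+\tau)-\rho(t)-\omega/2-o(1),\\ \mu\Delta(U+N)&\le\rho(t+\tau)-\rho(t)+o(1).\end{aligned}\tag{6.4}$$

**Step 2 (Upper bound).** Let $R=R_+(t)$ and $R'=R+C_1\sqrt\tau\ge R_+(t+\tau)$. By Lemma 6.1, $(U-\tau p_{R'}^+)^+\to0$ in $L^2$. These functions are uniformly Lipschitz, so the convergence is uniform.

For a unit vector $e$ put $z=x\cdot e-R$. By (6.3), $U<b_+(-\lambda)$ on $\{z=-\lambda\}$ for large $t$, uniformly in $e$. On the open set

$$\{z>-\lambda,\ U-N>b_+(z)\}$$

we have $U>0$. So this set is bounded, and $\rho(t+\tau)=1$ on it. Also $\rho(t)=0$ where $z>0$. By (6.4), $U-N-b_+$ is subharmonic on this set, which must therefore be empty.

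Since $e$ is arbitrary, $U\le N=o(1)$ outside $B_{R+s_+}$. Lemma 3.2(3) gives

$$R_+(t+\tau)\le R_+(t)+(c_*+2\varepsilon)\tau\qquad\text{for large }t.$$

**Step 3 (Lower bound).** Let $R=R_-(t)$ and $z=|x|-R$. In the same way, $U\ge\tau p_R^--o(1)$. By (6.3), $U+N\ge b_-(z)$ on the boundary of the annulus $\{-\lambda<z<s_-\}$. Inside it, for large $t$,

$$\mu\Delta(U+N)\le\mathbf 1_{\{z>0\}}+o(1)\le\mathbf 1_{\{z>0\}}+\omega-\frac CR\le\mu\Delta\big(b_-(z)\big).$$

So $U\ge b_--o(1)$ there, and $U>0$ for $0\le z\le s_--\varepsilon\tau$. Hence

$$R_-(t+\tau)\ge R_-(t)+(c_*-2\varepsilon)\tau\qquad\text{for large }t.$$

Iterate the two bounds and let $\varepsilon\to0$. ∎

### 6.3. Proof of Theorem 2.1(3)

We first show that

$$\int_0^T\!\!\int n\big(|\nabla p|^2+G(p)\big)=o(T^d).\tag{6.5}$$

Fix $\tau=2^{-j}$ and let $T\to\infty$ through dyadic values. By (4.1), (3.4) and (5.3), $\|\sqrt n\,\mathsf A\nabla p\|_T^2=o(T)$. Lemma 4.2 and (6.1) then give $\|\sqrt n\,\nabla p\|_T^2\le C\tau T^d+o(T)$. Since $\tau$ is arbitrary, (6.5) follows.

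The function $|W'|=\mu G/W$ is bounded above and below by positive constants. Put $F=c_*^2-W(p)^2\ge0$ and

$$I(t)=\frac1\mu\int\rho\,|W'(p)|\,\Big|\mu\nabla p+W(p)\frac x{|x|}\Big|^2.$$

Expand the square and use (3.1) with $\phi=c_*-W(p)$. This gives

$$I=c_*\int mG(p)+\int\frac x{|x|}\cdot\nabla F+\int n\big(\mu\vartheta|W'(p)||\nabla p|^2+G(p)W(p)\big).$$

We integrate the three terms over $(0,T)$.

- The first contributes at most $c_*\int\rho(T)=(1+o(1))c_*|B_{c_*T}|$.
- The second equals $-(d-1)\int F/|x|$ if $d\ge2$, and $-2F(0,t)$ if $d=1$. By part (2) and Lemma 3.3, $F\to c_*^2$ uniformly on $B_{ct}$ for each $c<c_*$. So it contributes at most $-(1-o(1))c_*|B_{c_*T}|$.
- The third contributes $o(T^d)$, by (6.5).

Thus $\int_0^TI=o(T^d)$. ∎

## Appendix A. Proof of Theorem 2.2

We write $Q=\mathbb R^d\times(0,T)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(Q)$. Constants may now depend on $T$.

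### A.1. The regularized problem

We use a fixed-point device from [16, Lemma 3.1]. Let $\Pi(s)=p_Ms^\gamma$, and let $\|\cdot\|_\Lambda$ be the norm of $L^2(e^{-\Lambda t}dx\,dt)$. Let $\mathcal K$ be the closed convex subset of $L^2_{\rm loc}$ consisting of $\Sigma$-valued pairs with $\|\tilde m\|_\Lambda\le1$.

Given $(\tilde m,\tilde n)\in\mathcal K$, with associated $\tilde\rho$ and $\tilde a$, solve the linear problems

$$\partial_t\rho=\operatorname{div}\big((\epsilon+\tilde a\,\Pi'(\tilde\rho))\nabla\rho\big)+\tilde mG(\Pi(\tilde\rho)),\qquad \partial_tn=\epsilon\Delta n+\nu\operatorname{div}\big(\tilde n\,\Pi'(\tilde\rho)\nabla\rho\big)$$

with the given data. Put $m=\rho-n$, and map $(\tilde m,\tilde n)$ to $(m^+,n^+)/\max(1,m^++n^+)$.

Energy estimates give $\|m\|_\Lambda^2\le C_{\epsilon,\gamma}/\Lambda$, so $\mathcal K$ is invariant for large $\Lambda$. The map is compact by the Aubin–Lions lemma, and continuous by uniqueness for the linear problems. The Schauder–Tychonoff theorem provides a fixed point.

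At a fixed point, $\tilde m=0$ where $m<0$, $\tilde n=0$ where $n<0$, and $G(\Pi(\tilde\rho))=0$ where $\rho>1$. Testing with $m^-$, $n^-$ and $(\rho-1)^+$ shows that $(m,n)\in\Sigma$. So $(m,n)$ solves (2.4).

Every solution in the class of Theorem 2.2 satisfies, uniformly in $\epsilon$ and $\gamma$,

$$\sup_{t\le T}\int(1+|x|)\rho+\|\nabla p\|^2+\gamma^2\|(1-\rho)\nabla p\|^2+\epsilon\|\nabla m\|^2+\epsilon\|\nabla n\|^2\le C.\tag{A.1}$$

Indeed, the mass grows at most like $e^{G(0)t}$. Testing the equation for $\rho$ with $\rho^{\gamma/2}$ gives $\gamma^2\iint\rho^{3\gamma/2-1}|\nabla\rho|^2\le C$. This implies both bounds on $\nabla p$, because $(1-\rho)^2\rho^{\gamma/2-1}\le C\gamma^{-2}$. The moment bound follows by testing with truncations of $(1+|x|^2)^{1/2}$.

For the last two bounds, test with $\mu^{-1}\log(m+\delta)$ and $\nu^{-1}\log(n+\delta)$, and let $\delta\to0$. The pressure terms add up to $\iint\nabla\rho\cdot\nabla p\ge0$, and the entropy is bounded below thanks to the moment bound.

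### A.2. Approximate entropy balances

Consider a sequence as in Theorem 2.2. We drop the index $j$, pass to subsequences freely, and mark weak limits by a bar.

For $k\in(0,1)$, the function $\ell=\ell_k(m,n)$ solves

$$\partial_t\ell=\operatorname{div}(f_k\nabla p+\epsilon\nabla\ell)-\frac k\mu mG(p).$$

Choose $\Xi\in C^2$ with $\Xi=0$ on $(-\infty,0]$, $\Xi'=1$ on $[1/\gamma,\infty)$, and $0\le\Xi''\le2\gamma$. Then

$$\partial_t\Xi(\ell)=\operatorname{div}J_k-\frac k\mu mG(p)\Xi'(\ell)+h_k,\tag{A.2}$$

where

$$J_k=\Xi'(\ell)(f_k\nabla p+\epsilon\nabla\ell),\qquad h_k=-\Xi''(\ell)\nabla\ell\cdot(f_k\nabla p+\epsilon\nabla\ell).$$

By (2.2),

$$h_k\le\frac{\Xi''(\ell)f_k^2|\nabla p|^2}{4\epsilon}\le\frac{C\gamma}\epsilon\big(\gamma^{-2}+(1-\rho)^2\big)|\nabla p|^2.$$

So $\|h_k^+\|_{L^1}\le C/(\gamma\epsilon)\to0$. The flux $J_k$ is supported in $\{n>\nu\kappa k\}$ and is therefore integrable. Integrating (A.2) shows that $h_k$ is bounded in $L^1(Q)$.

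With $\alpha_k=(n-k)^+$, (2.2) and (A.1) also give

$$\|J_k-\alpha_k\nabla p\|\to0,\qquad|\Xi(\ell)-\sigma_k\alpha_k|\le C(\gamma^{-1}+1-\rho).\tag{A.3}$$

### A.3. An interaction identity

Let $\mathbb Q$ be the orthogonal projection onto spatial gradients. The next lemma is a version of the pairing in [16].

**Lemma A.1.** *For $i=1,2$, consider sequences with $\partial_tB_i=\operatorname{div}F_i+H_i$. Assume that $B_i$ is bounded in $L^\infty(0,T;L^1\cap L^\infty)$, that $H_i$ is bounded in $L^1(Q)$, and that $F_i\rightharpoonup\bar F_i$ in $L^2(Q)$. Then, for every $g\in L^2(Q;\mathbb R^d)$,*

$$\big(\mathbb Q(F_1-\bar F_1),B_2g\big)-\big(\mathbb Q(F_2-\bar F_2),B_1g\big)\to0.$$

*Proof.* By density, we may take $g\in C_c^\infty(Q)$. For $\Lambda\ge1$, let $\mathcal L=(\Lambda^2-\Delta)^{-1}$ and $\mathbb Q_\Lambda=-\nabla\mathcal L\operatorname{div}$. The kernels of $\nabla\mathcal L$ and of the commutators $[D^2\mathcal L,g]$ are dominated by convolution kernels of mass $C/\Lambda$.

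Put $\psi=g\cdot\nabla\mathcal LB_1$. Then $\|\psi\|_\infty\le C/\Lambda$, and

$$\partial_t\psi=-g\cdot\mathbb Q_\Lambda F_1+O_{L^1}(1/\Lambda),\qquad\nabla\psi=-\mathbb Q_\Lambda(B_1g)+O_{L^2}(1/\Lambda).$$

Testing the equation for $B_2$ with mollifications of $\psi$ gives, uniformly along the sequence,

$$(\mathbb Q_\Lambda F_1,B_2g)-(\mathbb Q_\Lambda F_2,B_1g)=O(1/\Lambda).$$

On the other hand,

$$\big(\mathbb Q(F_1-\bar F_1),B_2g\big)-(\mathbb Q_\Lambda F_1,B_2g)=\big(F_1-\bar F_1,(\mathbb Q-\mathbb Q_\Lambda)(B_2g)\big)-(\mathbb Q_\Lambda\bar F_1,B_2g).$$

The sequence $B_2g$ is precompact in $L^2(0,T;H^{-1})$ by [20, Corollary 4], and $\mathbb Q-\mathbb Q_\Lambda$ maps $H^{-1}$ to $L^2$. So the first term on the right tends to zero for fixed $\Lambda$. The second is at most $C\|\mathbb Q_\Lambda\bar F_1\|$, which tends to zero as $\Lambda\to\infty$. The same holds with the indices exchanged. ∎

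### A.4. Strong convergence of the pressure

We write $X\simeq X'$ when $X-X'\to0$. Set $g=\nabla\bar p$ and $P=\nabla p-g$. For rational $k\in[0,1]$ define

$$E_k=\frac\kappa{\sigma_k}\mathbb Q\big(\alpha_k\nabla p-\overline{\alpha_k\nabla p}\big),\qquad D=P-E_0=\mathbb Q(F-\bar F),\quad F=(1-\vartheta n)\nabla p.$$

The fields $E_k$ and $D$ are gradients and converge weakly to zero. Moreover $E_1=0$ and $\|E_k-E_l\|\le C|k-l|$.

**Step 1 (Energy inequality).** By (A.1) and the Aubin–Lions lemma, $m$ and $n$ converge strongly in $L^2(0,T;H^{-1})$. Since $(1-\rho)p\le C/\gamma$, we obtain $(1-\bar\rho)\bar p=0$. Consequently

$$\|(1-\rho)g\|^2\le\iint(1-\rho)|g|^2\to0.\tag{A.4}$$

In the limit, $\partial_t\bar\rho=\mu\operatorname{div}\bar F+\overline{mG(p)}$. The first argument in the proof of Lemma 3.1 gives $\mu(\bar F,g)=\iint\overline{mG(p)}\,\bar p$. Testing the equation for $\rho$ with $p$ gives $\mu(F,\nabla p)\le\iint mG(p)p+o(1)$. Since $G$ is decreasing,

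$$\mu(D,P)\le\iint mG(p)(p-\bar p)+o(1)\le\iint mG(\bar p)(p-\bar p)+o(1)=o(1).\tag{A.5}$$

The last equality holds because $G(\bar p)(p-\bar p)\rightharpoonup0$ in $L^2(0,T;H^1)$.

Lemma A.1, applied to $\rho/\mu$ and $n/\nu$, together with (A.4), gives $(D,ng)\to0$. Therefore

$$\|D\|^2\simeq\big(D,(1-\vartheta n)(P+g)\big)\simeq(D,P)-\vartheta(D,nP).$$

By (A.5),

$$\vartheta(D,nP)\le-\|D\|^2+o(1).\tag{A.6}$$

**Step 2 (Pairing two entropies).** Apply Lemma A.1 to the balances (A.2), using the equation for $n/\nu$ when $k=0$. By (A.3) and (A.4),

$$(E_k,\alpha_lg)\simeq(E_l,\alpha_kg).$$

Also $(E_k,\alpha_l\nabla p)\simeq\kappa^{-1}\sigma_l(E_k,E_l)$. Since $\sigma_l-\sigma_k=\kappa(k-l)$, subtraction gives

$$(E_k,\alpha_lP)-(E_l,\alpha_kP)\simeq(k-l)(E_k,E_l).$$

Fix $N\in\mathbb N$ and $h=N^{-2}$. For $k=0,h,\dots,1-h$, put $\theta_k=(\alpha_k-\alpha_{k+h})/h\in[0,1]$. The last identity with $l=k+h$ can be rewritten as

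$$(E_k,\alpha_kP)-(E_{k+h},\alpha_{k+h}P)\simeq h\|\theta_kP\|^2-h\,(E_k-\theta_kP,\ E_{k+h}-\theta_kP).$$

Sum over $k$, and use $\sum h\theta_k^2\le\sum h\theta_k=n$. This gives

$$\sum_kh\,(E_k-\theta_kP,\ E_{k+h}-\theta_kP)\le(D,nP)+o(1).$$

By (A.6) and the Lipschitz bound for $E_k$,

$$\|D\|^2+\sum_kh\|E_k-\theta_kP\|^2\le Ch+o(1).\tag{A.7}$$

**Step 3 (Conclusion).** In each interval $[(i-1)/N,i/N)$, choose a grid point $k_i$ that minimizes $\|E_k-\theta_kP\|$. Compare the two lists

$$P,\ \theta_{k_1}P,\ \dots,\ \theta_{k_N}P,\ 0\qquad\text{and}\qquad E_0,\ E_{k_1},\ \dots,\ E_{k_N},\ E_1.$$

By (A.7), the squared distances between corresponding entries sum to at most $C/N+o(1)$. The squared increments of the second list sum to at most $C/N$.

At each point, the successive differences of $1\ge\theta_{k_1}\ge\dots\ge\theta_{k_N}\ge0$ sum to $1$, and at most two are nonzero. So the squared increments of the first list sum to at least $\frac12\|P\|^2$. It follows that $\|P\|^2\le C/N+o(1)$.

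Since $N$ is arbitrary, $\nabla p\to\nabla\bar p$ in $L^2(Q)$. The pressures are bounded in $L^\infty(0,T;L^1)$, so Nash's inequality [3] gives $p\to\bar p$ in $L^2(Q)$.

### A.5. Passage to the limit

Take a diagonal subsequence in $T$, and let $\pi$ be the Young measure generated by $(m,n)$ [11]. The strong convergence of $p$ and $\nabla p$ lets us pass to the limit in (2.4). So $(\bar m,\bar n,\bar p)$ is a weak solution.

In (A.2), we have $\Xi(\ell)\rightharpoonup\langle\ell_k^+\rangle$, $J_k\rightharpoonup\langle(\hat n-k)^+\rangle\nabla\bar p$, and $h_k^+\to0$ in $L^1$. For the source term, use

$$\Xi'(\ell)\ge\min\{1,(\ell/\delta-1)^+\}\qquad(\gamma\ge1/\delta),$$

pass to the limit, and let $\delta\to0$. This gives (2.3) for every $k\in(0,1)$, with the required initial value. ∎

## References

1. Á. Castro, D. Faraco, B. Gebhard, *Entropy solutions to macroscopic IPM*, arXiv:2309.03637.
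2. M. A. J. Chaplain, T. Lorenzi, F. R. Macfarlane, *Bridging the gap between individual-based and continuum models of growing cell populations*, J. Math. Biol. 80 (2020).
3. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).
4. R. J. DiPerna, *Measure-valued solutions to conservation laws*, Arch. Rational Mech. Anal. 88 (1985).
5. C. Elbar, *Global existence for a system without self-diffusion and different mobilities*, arXiv:2604.14775.
6. C. M. Elliott, V. Janovský, *A variational inequality approach to Hele-Shaw flow with a moving boundary*, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).
7. C. Falcó, R. M. Crossley, M. Conte, T. Lorenzi, *Speed and stability of segregated waves in a pressure-based model of heterogeneous cell populations*, arXiv:2609.09043.
8. M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.
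9. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
10. F. Golse, B. Perthame, *Optimal regularizing effect for scalar conservation laws*, Rev. Mat. Iberoam. 29 (2013).
11. J. M. Ball, *A version of the fundamental theorem for Young measures*, Lecture Notes in Physics 344, Springer, 1989.
12. I. Kim, J. Tong, *Interface dynamics in a two-phase tumor growth model*, arXiv:2002.03487.
13. T. Lorenzi, A. Lorz, B. Perthame, *On interfaces between cell populations with different mobilities*, Kinet. Relat. Models 10 (2017).
14. S. Luckhaus, P. I. Plotnikov, *Entropy solutions to the Buckley–Leverett equations*, Siberian Math. J. 41 (2000).
15. P. Luna-Velasco, F. Mengual, *Mixing zone dynamics for the Saffman–Taylor instability with viscosity jump*, arXiv:2610.34504.
16. S. Makida, H. Murakawa, *Existence of weak solutions to a two-component cross-diffusion system with a common pressure, nonlocal interactions, and growth*, arXiv:2612.28232.
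17. A. Mellet, B. Perthame, F. Quirós, *A Hele-Shaw problem for tumor growth*, J. Funct. Anal. 273 (2017).
18. F. Otto, *Evolution of microstructure in unstable porous media flow: a relaxational approach*, Comm. Pure Appl. Math. 52 (1999).
19. B. Perthame, F. Quirós, J. L. Vázquez, *The Hele-Shaw asymptotics for mechanical models of tumor growth*, Arch. Ration. Mech. Anal. 212 (2014).
20. J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).
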